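\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\Aspace}[2]{A^{#1,#2}_{\bl,\bc}}
\newcommand{\A}{\Aspace{\alpha}{p}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Sobolev-type embeddings\\
for neural network approximation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the spaces of functions that ReLU networks of prescribed depth and weight growth
  approximate at a given rate in $L^p$, $0<p\le\infty$.
  Grohs and Voigtlaender determined, away from a critical rate, when these spaces embed into
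  spaces of continuous or H\"older continuous functions.
  We give a short, self-contained proof of their theorem in its full generality.
  The proof attaches a single length to each network size.
  One estimate on cubes of that side length yields all the embeddings,
  and shrinking the length yields all the counterexamples.
  Since no exponent is lost along the way, the method also decides what happens at the critical rate.
\end{abstract}

\section{Introduction}

This paper concerns the approximation spaces $\A$ of \cite{GVgap} on the cube $Q=[0,1]^d$.
Informally, a function lies in $\A$ if its $L^p$ distance from the ReLU networks with
$n$ non-zero weights, at most $\bl(n)$ layers, and weights bounded by $\bc(n)$ is
$\mathcal{O}(n^{-\alpha})$.
Grohs and Voigtlaender \cite{GV} found out how large $\alpha$ has to be in order to force such
functions to be continuous, or H\"older continuous.
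Our contribution is a simpler proof of their result, starting from the definitions alone.

\subsection{Description of Results}

The growth functions $\bl$ and $\bc$ are arbitrary non-decreasing functions.
They enter through an exponent $\gamma^\ast\in[1,\infty]$, defined in Section~\ref{sub:gamma}.
For example, if $\bl^\ast:=\sup_n\bl(n)$ is finite and $\bc(n)\asymp n^\theta(\ln(2n))^\kappa$,
then $\gamma^\ast=\theta\bl^\ast+\lfloor\bl^\ast/2\rfloor$.

\subsubsection{Embedding Results}

The following statement combines Theorems~3.3, 3.5 and 3.6 of \cite{GV},
which are the general forms of Theorems~1.1 and 1.2 of that paper.

\begin{theorem}[Grohs and Voigtlaender]\label{thm:main}
  Let $d\in\N$, $\alpha\in(0,\infty)$ and $p\in(0,\infty]$.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item For $p<\infty$, we have $\A\hookrightarrow C(Q)$ if $\alpha>\frac dp\gamma^\ast$,
          but not if $\alpha<\frac dp\gamma^\ast$.
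          For $p=\infty$ this embedding always holds.
    \item For $\beta\in(0,1)$, we have $\A\hookrightarrow C^{0,\beta}(Q)$ if
          $\alpha>\frac{\beta+d/p}{1-\beta}\gamma^\ast$,
          but not if $\alpha<\frac{\beta+d/p}{1-\beta}\gamma^\ast$.
          For $\beta=1$ this embedding never holds.
    \item If $p<\infty$ and $\gamma^\ast<\gamma<\frac pd\alpha$, then
          $\A\hookrightarrow\Aspace{\mu}{\infty}$ with $\mu=\frac{p}{d+p}(\alpha-\frac dp\gamma)$.
  \end{enumerate}
\end{theorem}

The idea is to examine a network of size $n$ at the length scale $r_n=n^{-\alpha/(\beta+d/p)}$.
On a cube of side $r_n$, an $L^p$ error of $n^{-\alpha}$ amounts to a height of $r_n^\beta$.
The H\"older embedding turns out to hold exactly when networks of size $n$ vary by
$\mathcal{O}(r_n^\beta)$ across such a cube.

\subsubsection{The Critical Index}

The cases of equality in (i) and (ii) were left open in \cite{GV}.
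Our proof of (ii) covers equality with no additional work, and a short supplement does the same
for (i).
For the growth functions in the example above, the answer is as follows;
Section~\ref{sub:critical} treats all $\bl$ and $\bc$.

\begin{theorem}\label{thm:introcritical}
  Suppose that $\bl^\ast<\infty$ and $\bc(n)\asymp n^\theta(\ln(2n))^\kappa$.
  \begin{itemize}
    \item For $\beta\in(0,1)$ and $\alpha=\frac{\beta+d/p}{1-\beta}\gamma^\ast$,
          we have $\A\hookrightarrow C^{0,\beta}(Q)$ if and only if $\kappa\le0$.
    \item For $p<\infty$ and $\alpha=\frac dp\gamma^\ast$,
          we have $\A\hookrightarrow C(Q)$ if and only if $\kappa\bl^\ast<-1-\frac pd$.
  \end{itemize}
\end{theorem}

\subsection{Related Work}

Approximation spaces of deep networks were introduced in \cite{GKNV},
and the bounds on the weights were added in \cite{GVgap}.
Their sampling complexity is studied further in \cite{AG,GLT}.
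Inverse theorems in $L^2$ for shallow networks with prescribed inner parameters appear
in \cite{LMX1,LMX2}.

The closest work is \cite{GV}, which contains the only earlier proof of Theorem~\ref{thm:main}
known to us.
We keep two of its ideas.
The first is to sum dyadic differences of approximants, bounding each one uniformly by its
$L^p$ norm and its Lipschitz constant \cite[Lemma~3.1 and Theorem~3.3]{GV}.
The second is the test function at a corner of the cube, together with its network
\cite[proof of Theorem~3.6]{GV}.
The following parts of the original argument disappear.
\begin{itemize}
  \item In \cite{GV}, the H\"older embedding rests on a second interpolation inequality
        (Lemma~3.4 there) and on a second series, summed in the H\"older seminorm (Theorem~3.5 there).
        We need neither: given two points, we compare the function with the one network
        whose length $r_n$ matches their distance.
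        This takes one line, and it still works at the critical index,
        where the second series diverges.
  \item The two negative statements are proved separately in \cite{GV},
        each with its own choice of several auxiliary exponents.
        Here both follow from replacing $r_n$ by $\eps r_n$, and no exponent has to be chosen.
  \item The original proof imports Lemmas~2.1, 4.1 and A.2 from \cite{GVgap}.
        We import nothing.
        In particular, the Lipschitz bound of \cite[Lemma~4.1]{GVgap} is obtained by counting paths,
        and even and odd depths are treated together throughout.
\end{itemize}
The tools that make this possible are known.
Deducing H\"older continuity from uniform approximation by Lipschitz functions is the classical
argument for Bernstein's inverse theorem; see \cite[Chapter~7]{DL} and \cite[Section~2]{Zust}.
For $p=\infty$, a comparison with a single Lipschitz network also underlies the sampling bound
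in \cite[Section~4]{GVgap}.
The sum over paths that we use is the path-norm of \cite{NTS},
which is known to dominate the Lipschitz constant; see \cite{GBRG}.

\subsection{Structure of the Paper}

Section~\ref{sec:definitions} recalls the definitions.
Theorem~\ref{thm:main} is proved in Sections~\ref{sub:slopes}--\ref{sub:conclusion}.
Section~\ref{sub:critical}, which that proof does not use, deals with the critical index.

\section{Neural network approximation spaces}\label{sec:definitions}

The networks, the spaces and the exponent $\gamma^\ast$ below are those of \cite[Section~2]{GV}.

\subsection{Networks and their realizations}

Let $\varrho(t)=\max\{0,t\}$, applied to vectors entry by entry.
A network with $L$ layers consists of affine maps $T_jx=A_jx+b_j$, $1\le j\le L$, and realizes the
function $T_L\circ\varrho\circ T_{L-1}\circ\dots\circ\varrho\circ T_1$.
Its \emph{weights} are the entries of the $A_j$ and $b_j$.
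Fix non-decreasing functions $\bl:\N\to\N_{\ge2}\cup\{\infty\}$ and $\bc:\N\to\N\cup\{\infty\}$.
Let $\Sigma_n$ be the set of functions $\R^d\to\R$ realized with at most $\bl(n)$ layers and at most
$n$ non-zero weights, each of absolute value at most $\bc(n)$.
These sets increase with $n$ and contain $0$.
Scaling the last layer shows that $t\Sigma_n\subset\Sigma_n$ for $0\le t\le1$.

\subsection{The function spaces}

Write $\|\cdot\|_p$ for the (quasi)-norm of $L^p(Q)$, and put
\[
  \Gamma_{\alpha,p}(f):=\max\Big\{\|f\|_p,\ \sup_{n\in\N}\,n^\alpha\inf_{F\in\Sigma_n}\|f-F\|_p\Big\},
  \qquad
  \|f\|_{\A}:=\inf\{t>0:\Gamma_{\alpha,p}(f/t)\le1\}.
\]
The space $\A$ consists of the $f\in L^p(Q)$ with $\|f\|_{\A}<\infty$.
As usual, $\A\hookrightarrow X$ means that every $f\in\A$ has a representative in $X$,
with $\|f\|_X\le C\|f\|_{\A}$.
By homogeneity, it suffices to bound $\|f\|_X$ uniformly when $\Gamma_{\alpha,p}(f)\le1$.
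Also, $t\Sigma_n\subset\Sigma_n$ gives $\Gamma_{\alpha,p}(tf)\le t\,\Gamma_{\alpha,p}(f)$
for $0<t\le1$, and hence
\begin{equation}\label{eq:gauge}
  \|f\|_{\A}\le\max\{1,\Gamma_{\alpha,p}(f)\}.
\end{equation}

For $\beta\in[0,1]$, let $C^{0,\beta}(Q)$ be the space of continuous functions with finite norm
$\|f\|_\infty+\Lip_\beta(f)$, where
\[
  \Lip_\beta(f):=\sup_{x,y\in Q,\ x\ne y}\frac{|f(x)-f(y)|}{\|x-y\|_{\ell^\infty}^\beta},
  \qquad \Lip:=\Lip_1 .
\]
In particular, $C^{0,0}(Q)$ is $C(Q)$ with an equivalent norm.

\subsection{Quantities describing the growth of the networks}\label{sub:gamma}

For integers $L$ with $2\le L\le\bl^\ast$, set $\Lambda_L(n):=\bc(n)^L\,n^{\lfloor L/2\rfloor}$.
Then
\[
  \gamma^\ast:=\sup\Big\{\gamma\ge0:\ \limsup_{n\to\infty}\Lambda_L(n)/n^\gamma>0
  \text{ for some such }L\Big\}\in[1,\infty].
\]
(Allowing $L=1$, as in \cite{GV}, changes nothing.)
Call $\gamma\ge0$ \emph{admissible} if $\limsup_{n}\Lambda_L(n)/n^\gamma<\infty$ for all such $L$.
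Comparing the two definitions, we see that
\begin{equation}\label{eq:threshold}
  \gamma\text{ is admissible if }\gamma>\gamma^\ast,
  \qquad\text{and not admissible if }\gamma<\gamma^\ast .
\end{equation}
If $\gamma$ is admissible, then $\lfloor L/2\rfloor\le\gamma$ for all such $L$,
so that $\bl^\ast<\infty$.
The non-decreasing function $\bc$ is then finite as well, and
$\Lambda_{\bl^\ast}(n)\lesssim n^\gamma$ for all $n\in\N$.
Here and below, the constants implied by $\lesssim$ depend only on $d,p,\alpha,\beta,\bl,\bc$.

\section{Proof of the Sobolev-type embeddings}

Put $s:=d/p$, with $s=0$ if $p=\infty$.
For $\beta\in[0,1]$ with $\beta+s>0$, define
\[
  r_n:=n^{-\alpha/(\beta+s)},\qquad
  \gamma_\beta:=\frac{\alpha(1-\beta)}{\beta+s},\qquad
  \mu_\beta:=\frac{\alpha\beta}{\beta+s},
\]
so that
\begin{equation}\label{eq:scale}
  n^{-\alpha}=r_n^{\beta+s},\qquad n^{\gamma_\beta}=r_n^{\beta-1},\qquad n^{-\mu_\beta}=r_n^\beta .
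\end{equation}

\subsection{Slopes of Networks}\label{sub:slopes}

We need one lemma about networks.
It involves the functions
\[
  \zeta_r(x):=\varrho(r-x_1-\dots-x_d),\qquad 0<r\le1.
\]
On $Q$, the function $\zeta_r$ takes values in $[0,r]$ and vanishes outside $[0,r]^d$,
so $\|\zeta_r\|_p\le r^{1+s}$.

\begin{lemma}\label{lem:slopes}
  Let $n\in\N$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item If $\bl^\ast<\infty$, then $\Lip(F)\le d\,\Lambda_{\bl^\ast}(n)$ for all $F\in\Sigma_n$.
    \item If $L$ is an integer with $2\le L\le\bl(n)$, then $\lambda\zeta_r\in\Sigma_{(d+L)n}$
          for all $r\in(0,1]$ and all real $\lambda$ with $0\le\lambda\le\Lambda_L(n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $F$ be realized with $L\le\bl^\ast$ layers.
  Taking absolute values entry by entry, we get from $|\varrho(u)-\varrho(v)|\le|u-v|$ that
  \[
    |F(x)-F(y)|\le|A_L|\cdots|A_1|\,|x-y| .
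  \]
  The right side is a sum over the paths that lead from an input to the output along non-zero weights,
  and each path contributes at most $\bc(n)^L\|x-y\|_{\ell^\infty}$.
  A path is determined by its input and its second, fourth, sixth, \dots\ edges,
  because these edges contain all its hidden neurons.
  So there are at most $d\,n^{\lfloor L/2\rfloor}$ paths.

  (b) Write $\lambda=w^Ln^{\lfloor L/2\rfloor}$ with $0\le w\le\bc(n)$,
  and take $L-1$ hidden layers of widths $n,1,n,1,\dots$.
  Let every neuron of the first one compute $\varrho(wr-wx_1-\dots-wx_d)=w\zeta_r(x)$.
  Let all entries of $A_2,\dots,A_L$ equal $w$, and let $b_2,\dots,b_L$ vanish.
  The later activations see only non-negative numbers, so each layer contributes a factor $w$
  and each of the $\lfloor L/2\rfloor$ wide layers a factor $n$.
  The output is therefore $\lambda\zeta_r$, and there are at most $(d+1)n+(L-1)n$ non-zero weights.
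\end{proof}

\subsection{Sufficient Conditions}

\begin{theorem}\label{thm:sufficient}
  If $\beta>0$ and $\gamma_\beta$ is admissible, then $\A\hookrightarrow C^{0,\beta}(Q)$
  and $\A\hookrightarrow\Aspace{\mu_\beta}{\infty}$.
\end{theorem}

\begin{proof}
  Let $\Gamma_{\alpha,p}(f)\le1$.
  By \eqref{eq:scale} and Lemma~\ref{lem:slopes}(a), there are $F_n\in\Sigma_n$, with $F_1=0$, such that
  \[
    \|f-F_n\|_p\le2r_n^{\beta+s}\qquad\text{and}\qquad\Lip(F_n)\lesssim r_n^{\beta-1}.
  \]
  Note that $r_{2n}=r_2r_n$ with $r_2<1$, so $h:=F_{2n}-F_n$ satisfies
  $\|h\|_p\lesssim r_n^{\beta+s}$ and $\Lip(h)\lesssim r_n^{\beta-1}$.
  Every $x\in Q$ lies in a closed cube $P\subset Q$ of side $r_n$, and therefore
  \begin{equation}\label{eq:cube}
    |h(x)|\le\min_P|h|+r_n\Lip(h)\le r_n^{-s}\|h\|_p+r_n\Lip(h)\lesssim r_n^\beta .
  \end{equation}
  These bounds decay geometrically along $n,2n,4n,\dots$.
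  Hence $F_n,F_{2n},F_{4n},\dots$ converges uniformly, necessarily to the unique continuous
  representative of its $L^p$ limit $f$, and
  \[
    \|f-F_n\|_\infty\lesssim r_n^\beta=n^{-\mu_\beta}\qquad\text{for all }n\in\N .
  \]
  Since $F_1=0$, this includes $\|f\|_\infty\lesssim1$.
  Thus $\Gamma_{\mu_\beta,\infty}(f)\lesssim1$, and \eqref{eq:gauge} gives the second embedding.
  For the first, given $x\ne y$ in $Q$, choose $n$ with $r_{2n}<\|x-y\|_{\ell^\infty}\le r_n$.
  Then
  \[
    |f(x)-f(y)|\le2\|f-F_n\|_\infty+r_n\Lip(F_n)\lesssim r_n^\beta\lesssim\|x-y\|_{\ell^\infty}^\beta .
    \qedhere
  \]
\end{proof}

\subsection{Necessary Conditions}

The next theorem includes the case $\beta=0$, that is, the target space $C(Q)$.

\begin{theorem}\label{thm:necessary}
  Let $\beta\in[0,1]$ and $\beta+s>0$.
  If $\gamma_\beta$ is not admissible, then $\A$ does not embed into $C^{0,\beta}(Q)$.
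\end{theorem}

\begin{proof}
  Fix an integer $2\le L\le\bl^\ast$ with $\limsup_n\Lambda_L(n)/n^{\gamma_\beta}=\infty$.
  Given $\eps\in(0,1)$, choose $n$ with $\bl(n)\ge L$ and
  $\lambda:=\eps^{-1-s}n^{\gamma_\beta}\le\Lambda_L(n)$.
  Put $r:=\eps r_n$ and $g:=\lambda\zeta_r$.
  Since $g(0)=\lambda r$ and $g(r,0,\dots,0)=0$, we get from \eqref{eq:scale} that
  \[
    \Lip_\beta(g)\ge\lambda r^{1-\beta}=\eps^{-(\beta+s)},
    \qquad\text{while}\qquad
    \|g\|_p\le\lambda r^{1+s}=n^{-\alpha}.
  \]
  For $m\ge(d+L)n$ we have $g\in\Sigma_m$ by Lemma~\ref{lem:slopes}(b),
  and for smaller $m$ we approximate $g$ by $0$.
  Hence $\Gamma_{\alpha,p}(g)\le(d+L)^\alpha$.
  By \eqref{eq:gauge}, the quasi-norm $\|g\|_{\A}$ stays bounded as $\eps\to0$,
  whereas $\Lip_\beta(g)\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:conclusion}

The two inequalities in (ii) say that $\gamma_\beta>\gamma^\ast$ and $\gamma_\beta<\gamma^\ast$,
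respectively, and $\gamma_1=0<\gamma^\ast$.
So (ii) follows from \eqref{eq:threshold} and Theorems~\ref{thm:sufficient} and \ref{thm:necessary}.
Taking $\beta=0$ gives the negative part of (i) in the same way.

If $p<\infty$ and $\gamma^\ast<\gamma<\alpha/s$, put
$\beta:=\frac{\alpha-s\gamma}{\alpha+\gamma}\in(0,1)$.
Then $\gamma_\beta=\gamma$ and $\mu_\beta=\frac{\alpha-s\gamma}{1+s}$,
so Theorem~\ref{thm:sufficient} gives both (iii) and the positive part of (i).
Finally, if $p=\infty$ and $\Gamma_{\alpha,\infty}(f)\le1$, then $\|f\|_\infty\le1$ and $f$ is an
$L^\infty$ limit of continuous functions, so it has a continuous representative.
\qed

\subsection{Conditions at the Critical Index}\label{sub:critical}

For $\beta\in(0,1]$, Theorems~\ref{thm:sufficient} and \ref{thm:necessary} already show that
\begin{equation}\label{eq:exact}
  \A\hookrightarrow C^{0,\beta}(Q)
  \quad\Longleftrightarrow\quad
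  \bl^\ast<\infty\ \text{ and }\ \Lambda_{\bl^\ast}(n)=\mathcal{O}(n^{\gamma_\beta}).
\end{equation}
For $C(Q)$, boundedness has to be replaced by summability.

\begin{theorem}\label{thm:critical}
  Let $p<\infty$. Then $\A\hookrightarrow C(Q)$ if and only if $\bl^\ast<\infty$ and
  \[
    \sum_{k=0}^\infty H_{2^k}<\infty,\qquad\text{where}\quad
    H_n:=\big(\Lambda_{\bl^\ast}(n)\,n^{-\alpha p/d}\big)^{d/(d+p)}.
  \]
\end{theorem}

\begin{proof}
  We may assume that $L:=\bl^\ast$ and all $\bc(n)$ are finite, since otherwise the stated condition
  fails, and so does the embedding by Theorem~\ref{thm:necessary}.
  Define $t_n\in(0,1]$ by $\Lambda_L(n)\,t_n^{1+s}=n^{-\alpha}$.
  Then $H_n=\Lambda_L(n)\,t_n=t_n^{-s}n^{-\alpha}$.

  Suppose that the series converges, and let $\Gamma_{\alpha,p}(f)\le1$.
  Choose $F_n\in\Sigma_n$ with $F_1=0$ and $\|f-F_n\|_p\le2n^{-\alpha}$.
  Arguing as in \eqref{eq:cube} with cubes of side $t_{2n}$, we get
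  \[
    \|F_{2n}-F_n\|_\infty\lesssim t_{2n}^{-s}\,n^{-\alpha}+t_{2n}\Lambda_L(2n)\lesssim H_{2n}.
  \]
  So $F_1,F_2,F_4,\dots$ converges uniformly to a representative of $f$, and $\|f\|_\infty\lesssim1$.

  Conversely, suppose that the embedding holds.
  Fix $k_0$ with $\bl(2^{k_0})=L$, and for $K\ge k_0$ put
  \[
    G_K:=\sum_{k=k_0}^K\Lambda_L(2^k)\,\zeta_{t_{2^k}} .
  \]
  The networks built for the summands in Lemma~\ref{lem:slopes}(b) all have $L$ layers and no output bias.
  Placing them side by side shows that $G_j\in\Sigma_{N_j}$ with $N_j:=(d+L)2^{j+1}$.
  The $k$-th summand has $L^p$ (quasi)-norm at most $2^{-k\alpha}$,
  and $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive.
  Hence
  \[
    \|G_K\|_p\lesssim1
    \qquad\text{and}\qquad
    \|G_K-G_{\min\{j,K\}}\|_p\lesssim N_j^{-\alpha}\quad\text{for all }j\ge k_0 .
  \]
  Since the sets $\Sigma_n$ increase and $N_{j+1}=2N_j$, this gives $\Gamma_{\alpha,p}(G_K)\lesssim1$.
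  By \eqref{eq:gauge} and the embedding, the numbers $G_K(0)=\sum_{k=k_0}^KH_{2^k}$ are bounded.
\end{proof}

In the setting of Theorem~\ref{thm:introcritical} we have
$\Lambda_{\bl^\ast}(n)\asymp n^{\gamma^\ast}(\ln(2n))^{\kappa\bl^\ast}$.
Its first statement is thus \eqref{eq:exact} with $\gamma_\beta=\gamma^\ast$.
Its second statement is Theorem~\ref{thm:critical} with
$H_{2^k}\asymp(k+1)^{\kappa\bl^\ast d/(d+p)}$.

\end{document}
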